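\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Canonical Forms with Almost Quadratically Many Parameters:\\
No Tame--Wild Gap for Unitary Congruence and *Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a polynomial $f$ with integer coefficients such that the complex
matrices $A$ with $f(A,A^{\ast})=0$ have a complete canonical form under
unitary *congruence, in which the $n$-by-$n$ blocks depend on about
$cn^{2}/\log n$ independent real parameters. This classification problem is not
unitarily wild, although its number of parameters is within a logarithmic
factor of the number for arbitrary matrices. We do the same for unitary
congruence.

Every growth exponent in $(0,2]$ occurs for the blocks of some problem that is
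not wild, so the gap in Drozd's tame--wild theorem has no unitary counterpart.
Moreover, no algorithm can decide whether the matrices that satisfy a given
identity form a unitarily wild class.
\end{abstract}

\section{Introduction}

Horn and Sergeichuk \cite{HS} found canonical forms, with blocks of size at most
two, for matrices $A$ such that $A^{2}$ or $\bar{A}A$ is normal. They also showed
that the next cases, in which $A^{3}$ or $A\bar{A}A$ is normal, are unitarily
wild: they contain the classification of arbitrary matrices under unitary
*congruence. Is this abrupt passage from a short list of blocks to wildness a
general law for classes of matrices defined by polynomial identities?

For modules over a finite dimensional algebra, Drozd's theorem \cite{Drozd}
provides such a law. Either the indecomposable modules of each dimension lie in
finitely many one-parameter families, or the algebra is wild, in which case the
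number of parameters grows like the square of the dimension. Unitary
representations of quivers obey an equally sharp alternative \cite{S}.

We show that for identities in a single matrix there is no gap at all on the
scale of powers of $n$. Our main result, Theorem \ref{Main}, gives one identity
whose solutions have an explicit canonical form with blocks of unbounded size
$n$ that carry about $cn^{2}/\log n$ free real parameters. Its classification
problem is not wild, even in a very weak sense. There is one such identity for
unitary *congruence and one for unitary congruence.

The difficulty is that equations satisfied by a family of matrices with scalar
parameters usually have further solutions in which the parameters are replaced
by noncommuting matrices; this is how wildness arises. We must force almost
$n^{2}$ matrix-valued parameters to commute. That amounts to almost $n^{4}$
conditions, whereas a fixed identity supplies only $O(n^{2})$ block equations.
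We use three facts. First, $O(p)$ suitable linear relations among the
commutators of $p$ \emph{Hermitian} matrices force all of the commutators to
vanish. Second, these relations can be written with one block matrix product and
block transposition. Third, block transposition can itself be expressed by a
fixed number of equations, if the size is multiplied by about $\sqrt{\log n}$.

We then obtain all intermediate growth exponents, and we show that wildness is
undecidable. We do not determine whether $cn^{2}$ parameters, with no
logarithmic loss, force wildness.

\section{Notation and definitions}

We write $M_{n}$ for the $n$-by-$n$ complex matrices, $E_{ik}$ for the matrix
units, and $[X,Y]=XY-YX$. Matrices $A$ and $B$ are \emph{unitarily *congruent}
if $B=UAU^{\ast}$, and \emph{unitarily congruent} if $B=UAU^{T}$, for some
unitary $U$. All polynomials in matrices have noncommuting variables and real
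coefficients, and they may have a constant term.

A \emph{class} is a set of square matrices of one of two types:
\begin{align*}
\mathcal{K}_{\ast}(f) & =\{A:f(A,A^{\ast})=0\},\\
\mathcal{K}(g) & =\{A:g(A\bar{A},\,AA^{\ast},\,A^{T}\bar{A},\,A^{T}A^{\ast})=0\},
\end{align*}
in which $f$ and $g$ are polynomials. \emph{Equivalence} means unitary
*congruence in $\mathcal{K}_{\ast}(f)$ and unitary congruence in
$\mathcal{K}(g)$. The unitary congruence $A\mapsto UAU^{T}$ transforms each of
the four arguments of $g$ by $X\mapsto UXU^{\ast}$, so each class is closed
under its equivalence, as well as under direct sums. The matrices for which
$A^{2}$ is normal form a class of the first type, and those for which $\bar{A}A$
is normal form a class of the second type.

A \emph{canonical list} for a class $\mathcal{K}$ is a countable family of
continuous maps $C_{i}:\mathbb{R}^{p_{i}}\rightarrow\mathcal{K}\cap M_{n_{i}}$
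with the following property. Each $A\in\mathcal{K}$ is equivalent to a direct
sum of blocks $C_{i}(x)$, and the pairs $(i,x)$ that occur, with their
multiplicities, are uniquely determined by $A$.

The \emph{number of parameters} $\pi(n)$ of $\mathcal{K}$ is the largest $d$ for
which some continuous map $[0,1]^{d}\rightarrow\mathcal{K}\cap M_{n}$ has
pairwise inequivalent values. We put $\pi(n)=0$ if $\mathcal{K}\cap M_{n}$ is
empty.

We call $\mathcal{K}$ \emph{unitarily wild} if there is a $k\geq1$ and, for each
$r$, a continuous map
\[
\Phi_{r}:\{F\in M_{r}:\Vert F\Vert\leq1\}\rightarrow\mathcal{K}\cap M_{kr}
\]
such that $\Phi_{r}(F)$ and $\Phi_{r}(F^{\prime})$ are equivalent only if $F$
and $F^{\prime}$ are unitarily *congruent. Here $\Vert\cdot\Vert$ is the spectral
norm. We ask for very little, in order to make negative statements as strong as
possible. The block matrix embeddings in \cite{HS} have this property.

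A \emph{system} is a finite list of polynomial equations in unknown square
matrices $Z_{1},\ldots,Z_{m}$ of a common size and their conjugate transposes.
Two solutions $Z$ and $Z^{\prime}$ are \emph{unitarily *congruent} if there is
one unitary $U$ such that $Z_{i}^{\prime}=UZ_{i}U^{\ast}$ for all $i$. Direct
sums of solutions are formed componentwise. A matrix that acts on one factor of
a tensor product is identified with its tensor product with identity matrices.

\section{Canonical lists and numbers of parameters}

\begin{lemma}
\label{Count}Let $\mathcal{K}$ be a class.\newline
(a) If $\mathcal{K}$ is unitarily wild, then there is a $k$ such that
$\pi(kr)\geq r(r-1)/2$ for all $r$.\newline
(b) If $\mathcal{K}$ has a canonical list, then $\pi(n_{i})\geq p_{i}$ for each
$i$, and
\[
\pi(n)\leq n\sup\{p_{i}/n_{i}:n_{i}\leq n\}
\]
whenever $\mathcal{K}\cap M_{n}$ is nonempty.
\end{lemma}

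\begin{proof}
(a) Consider the upper triangular $F\in M_{r}$ with diagonal entries
$\frac{1}{2r},\frac{2}{2r},\ldots,\frac{r}{2r}$ whose entries above the diagonal
lie in $[\frac{1}{4r},\frac{1}{2r}]$. They form a cube of dimension $r(r-1)/2$
in the unit ball. Suppose that $UF=F^{\prime}U$ for two of them and a unitary
$U$. Then $U$ preserves the sum of the first $l$ eigenspaces for each $l$, so it
is upper triangular and hence diagonal. Corresponding entries of $F$ and
$F^{\prime}$ therefore have the same modulus, and $F=F^{\prime}$. Now restrict
$\Phi_{r}$ to this cube.

(b) The first assertion follows from the uniqueness in the definition of a
canonical list. For the second, let $\mathcal{O}$ be the space of equivalence
classes in $M_{n}$, which is Hausdorff because the unitary group is compact.

Order the index set of the list. For each sequence $i_{1}\leq\cdots\leq i_{l}$
with $n_{i_{1}}+\cdots+n_{i_{l}}=n$, consider the tuples $(x_{1},\ldots,x_{l})$
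such that $x_{t}\leq x_{t+1}$ lexicographically whenever $i_{t}=i_{t+1}$. These
tuples form a countable union of compact subsets of $\mathbb{R}^{d^{\prime}}$,
in which
\[
d^{\prime}=p_{i_{1}}+\cdots+p_{i_{l}}\leq n\sup\{p_{i}/n_{i}:n_{i}\leq n\}.
\]
The map that sends such a tuple to the equivalence class of
$C_{i_{1}}(x_{1})\oplus\cdots\oplus C_{i_{l}}(x_{l})$ is continuous and
injective. Thus the image of $\mathcal{K}\cap M_{n}$ in $\mathcal{O}$ is a
countable union of compact sets, each homeomorphic to a subset of such an
$\mathbb{R}^{d^{\prime}}$.

Suppose that $[0,1]^{d}$ maps continuously and injectively into this image. By
the Baire category theorem, one of the compact sets contains the image of a
nonempty open subset of the cube. We obtain a continuous injection of a nonempty
open subset of $\mathbb{R}^{d}$ into $\mathbb{R}^{d^{\prime}}$, so $d\leq
d^{\prime}$ by invariance of domain.
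\end{proof}

\section{From a system to a single identity}

Let $Z=(Z_{1},\ldots,Z_{m})$ and $k=m+2$. Let $Y$ be the $k$-by-$k$ block matrix
that has $I$ in each position $(i,i+1)$, has $Z_{i}$ in position $(1,i+2)$, and
has zeros elsewhere. Define
\begin{equation}
\mathcal{A}(Z)=\operatorname{diag}(2I,3I,\ldots,(k+1)I)+Y-Y^{\ast},\qquad
\mathcal{B}(Z)=\begin{bmatrix}0&\mathcal{A}(Z)\\ I&0\end{bmatrix}.\label{Pack}
\end{equation}
Both constructions preserve direct sums, up to a simultaneous permutation of
rows and columns.

\begin{theorem}
\label{Packing}From any system one can construct polynomials $f$ and $g$ with
the following properties.\newline
(a) $\mathcal{K}_{\ast}(f)$ consists of the matrices that are unitarily
*congruent to $\mathcal{A}(Z)$ for some solution $Z$.\newline
(b) $\mathcal{K}(g)$ consists of the matrices that are unitarily congruent to
$\mathcal{B}(Z)$ for some solution $Z$.\newline
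In each case, two solutions give equivalent matrices if and only if they are
unitarily *congruent. If the system has integer coefficients, then so do $f$
and $g$.
\end{theorem}

\begin{proof}
Equations $g_{1}=\cdots=g_{l}=0$ are equivalent to the single equation
$\sum g_{i}^{\ast}g_{i}=0$, and denominators can be cleared. It therefore
suffices to give finitely many identities in each case.

(a) Put $H=(A+A^{\ast})/2$ and impose $\prod_{i=1}^{k}(H-(i+1)I)=0$. The
orthogonal projection $Q_{i}$ onto the eigenspace of $H$ for the eigenvalue
$i+1$ is then a fixed polynomial in $H$ with rational coefficients. Put
$A_{il}=Q_{i}(A-H)Q_{l}$ and impose
\begin{gather*}
A_{i,i+1}A_{i,i+1}^{\ast}=Q_{i},\qquad A_{i,i+1}^{\ast}A_{i,i+1}=Q_{i+1}
\qquad(1\leq i<k),\\
A_{ii}=0\quad(1\leq i\leq k),\qquad A_{il}=0\quad(i\geq2,\ l\geq i+2).
\end{gather*}
Choose an orthonormal basis of the range of $Q_{1}$ and transport it to the
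other eigenspaces by the maps $A_{i,i+1}^{\ast}$. Since $A-H$ is skew Hermitian,
the matrix of $A$ in the resulting basis is $\mathcal{A}(Z)$ for some $Z$, and
\[
A_{1,i+2}(A_{12}A_{23}\cdots A_{i+1,i+2})^{\ast}=Z_{i}\oplus0.
\]
Finally, impose the equations of the system, with these products in place of the
unknowns and with $Q_{1}$ in place of $I$. The solutions of all these identities
are the matrices described in (a).

If $U\mathcal{A}(Z)U^{\ast}=\mathcal{A}(Z^{\prime})$ and $U$ is unitary, then
$U$ commutes with the common Hermitian part, so it is block diagonal. Comparison
of the blocks in positions $(i,i+1)$ shows that its diagonal blocks are equal.
Thus $Z$ and $Z^{\prime}$ are unitarily *congruent. The converse is immediate.

(b) Put $F_{1}=AA^{\ast}-I$ and $F_{2}=A^{T}\bar{A}-I$, which are Hermitian, and
impose
\begin{equation}
f(A\bar{A},A^{T}A^{\ast})=0,\qquad F_{1}F_{2}=0.\label{CongId}
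\end{equation}
Since $A^{T}A^{\ast}=(A\bar{A})^{\ast}$, the first equation implies that the
Hermitian part of $A\bar{A}$ is at least $2I$. In particular, $A$ is
nonsingular. A unit vector $v\in\ker F_{1}\cap\ker F_{2}$ would satisfy
$\Vert A^{\ast}v\Vert=\Vert\bar{A}v\Vert=1$ and hence $|v^{\ast}A\bar{A}v|\leq1$,
which is impossible. Together with $F_{1}F_{2}=0$, this shows that
\[
\ker F_{2}=\operatorname{range}F_{1}=(\ker F_{1})^{\perp},\qquad
\ker F_{1}=\operatorname{range}F_{2}.
\]
The conjugate linear bijection $\alpha(v)=A\bar{v}$ satisfies
$F_{1}\alpha=\alpha F_{2}$, so it interchanges $\ker F_{2}$ and $\ker F_{1}$.
For $v,w\in\ker F_{2}$ we have $\alpha(v)^{\ast}\alpha(w)=\overline{v^{\ast}w}$.
Hence, if the columns of $U_{1}$ are an orthonormal basis of $\ker F_{2}$, then
$U=[U_{1}\ \ A\bar{U}_{1}]$ is unitary and
\begin{equation}
U^{\ast}A\bar{U}=\begin{bmatrix}0&B\\ I&0\end{bmatrix}\label{BForm}
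\end{equation}
for some $B$.

For the matrix on the right of (\ref{BForm}), the matrices $A\bar{A}$, $F_{1}$,
and $F_{2}$ are
\[
B\oplus\bar{B},\qquad(BB^{\ast}-I)\oplus0,\qquad0\oplus(B^{T}\bar{B}-I).
\]
Since $f$ is real, this matrix satisfies (\ref{CongId}) if and only if
$f(B,B^{\ast})=0$. In that case every singular value of $B$ is at least $2$, so
the two coordinate subspaces are $\ker F_{2}$ and $\ker F_{1}$. A unitary
congruence between two such matrices must therefore be block diagonal.
Preservation of the block $I$ forces it to have the form $V\oplus\bar{V}$, and
then it replaces $B$ by $VBV^{\ast}$. Conversely, every unitary $V$ gives such a
congruence. The assertions now follow from (a).
\end{proof}

\section{Frames, registers, and block transposition}

We now build a system in stages. The equations in this section fix a rigid
coordinate structure and make certain linear operations on block matrices
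available.

\subsection{Trees}

For unknowns $s_{0},\ldots,s_{d-1}$, put
\[
p=I-\sum_{a}s_{a}s_{a}^{\ast},\qquad q=I-s_{0}^{\ast}s_{0}.
\]
The \emph{tree equations} for $(s_{0},\ldots,s_{d-1};L,J)$ say that $L$ and $J$
are Hermitian, that $J$ commutes with $L$ and with each $s_{a}$, and that
\begin{equation}
\begin{gathered}
s_{a}s_{a}^{\ast}s_{a}=s_{a},\qquad s_{a}^{\ast}s_{a}=s_{0}^{\ast}s_{0},\qquad
s_{a}^{\ast}s_{b}=0\quad(a\neq b),\\
Ls_{a}=s_{a}(L+I),\qquad Lp=0,\qquad(L-J)q=0.
\end{gathered}\label{Tree}
\end{equation}

For an integer $j\geq0$, let $\mathcal{F}(d,j)$ be the space whose orthonormal
basis is the set of words of length at most $j$ in the letters $0,\ldots,d-1$.
In the \emph{standard solution} on this space, $J=jI$, the matrix $L$ multiplies
each word by its length, and $s_{a}$ sends $w$ to $aw$ (to zero if $w$ has
length $j$). Then $p$ is the projection onto the empty word and $q$ is the
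projection onto the words of length $j$. If $s_{w}$ denotes the product of the
$s_{a}$ along a word $w$, then $s_{v}ps_{w}^{\ast}=E_{vw}$. Thus the $s_{a}$ and
$s_{a}^{\ast}$ generate all matrices on $\mathcal{F}(d,j)$.

\begin{lemma}
\label{TreeLemma}In any solution of the tree equations, each eigenvalue $j$ of
$J$ is a nonnegative integer. On the corresponding eigenspace the solution is
unitarily *congruent to the standard solution on
$\mathcal{F}(d,j)\otimes\mathbb{C}^{r}$ for some $r$.
\end{lemma}

\begin{proof}
The eigenspaces of $J$ reduce the solution, so we may assume that $J=jI$. The
$s_{a}$ are partial isometries with mutually orthogonal ranges and the common
initial projection $I-q$, so $p$ and $q$ are orthogonal projections.

Let $W_{\lambda}=\ker(L-\lambda I)$. Each $s_{a}$ maps $W_{\lambda}$ into
$W_{\lambda+1}$ and each $s_{a}^{\ast}$ maps $W_{\lambda}$ into $W_{\lambda-1}$.
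Hence $p$ and $q$ commute with $L$. The last two equations in (\ref{Tree}) show
that $p$ vanishes on $W_{\lambda}$ if $\lambda\neq0$, and that $q$ vanishes on
$W_{\lambda}$ if $\lambda\neq j$.

Consequently $W_{\lambda}=\bigoplus_{a}s_{a}W_{\lambda-1}$ whenever
$\lambda\neq0$, so the eigenvalues of $L$ are $0,1,\ldots,l$ for some $l$. Since
$s_{0}$ vanishes on $W_{l}$, we have $q=I$ there, and so $l=j$. For $\lambda<j$
each $s_{a}$ is isometric on $W_{\lambda}$. If $v_{1},\ldots,v_{r}$ is an
orthonormal basis of $W_{0}$, then the vectors $s_{w}v_{t}$, with $w$ of length
at most $j$, form the required basis.
\end{proof}

\subsection{The frame}

Our first six unknowns are $K,T,M,s_{0},s_{1},L$. We impose the following
equations:

\begin{enumerate}
\item[(F1)] $K$ is Hermitian and commutes with every unknown, including all
those introduced later.

\item[(F2)] $(T;M,K-I)$ satisfies the tree equations with $d=1$, and
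$ee^{\prime}=0$, in which $e=I-TT^{\ast}$ and $e^{\prime}=I-T^{\ast}T$.

\item[(F3)] $(s_{0},s_{1};L,K^{2})$ satisfies the tree equations with $d=2$.

\item[(F4)] Each of $T,T^{\ast},M$ commutes with each of $s_{0},s_{1},L$.
\end{enumerate}

\noindent From now on, $p$ and $q$ refer to $s_{0},s_{1}$.

By (F1), every solution is the direct sum of its restrictions to the eigenspaces
of $K$. Fix one of them, with eigenvalue $h$. Lemma \ref{TreeLemma} and (F2)
show that $h\geq2$ is an integer and that the eigenspace is
$\mathbb{C}^{h}\otimes\mathbb{C}^{r^{\prime}}$, with
\[
T=\sum_{i=0}^{h-2}E_{i+1,i},\qquad e=E_{00},\qquad e^{\prime}=E_{h-1,h-1}
\]
acting on the first factor. By (F4), the matrices $s_{0},s_{1},L$ act on the
second factor only. Another application of Lemma \ref{TreeLemma} identifies the
eigenspace with
\begin{equation}
\mathbb{C}^{h}\otimes\mathcal{F}(2,j)\otimes\mathbb{C}^{r},\qquad j=h^{2},
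\label{Space}
\end{equation}
in such a way that all six unknowns are standard. Conversely, the standard
matrices on (\ref{Space}) satisfy (F1)--(F4). They and their conjugate
transposes generate all matrices on the first two factors.

We work on (\ref{Space}) for the rest of this section. The words of length $l$
span the $l$th \emph{level} of $\mathcal{F}(2,j)$. Within that level we identify
the word $a_{0}a_{1}\cdots a_{l-1}$ with the integer
$a_{0}+2a_{1}+\cdots+2^{l-1}a_{l-1}$.

Introduce ten more unknowns $R_{0},R_{1},S,O,D_{2},D_{3},D_{5},G,V,G^{\prime}$,
subject to
\begin{equation}
\begin{aligned}
R_{a}&=s_{a}p+s_{0}R_{a}s_{0}^{\ast}+s_{1}R_{a}s_{1}^{\ast},&
S&=s_{1}s_{0}^{\ast}+s_{0}Ss_{1}^{\ast},\\
O&=p+s_{0}Os_{0}^{\ast},& D_{c}&=O+cSD_{c}S^{\ast},\\
G&=O+GS^{\ast},& V&=G+SVD_{2},\\
G^{\prime}&=e+G^{\prime}T^{\ast},
\end{aligned}\label{Fixed}
\end{equation}
for $a=0,1$ and $c=2,3,5$.

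\begin{lemma}
\label{FixedLemma}On the space (\ref{Space}) the equations (\ref{Fixed}) have
exactly one solution. In it, $R_{a}$ sends a word $w$ to $wa$ (to zero if $w$
has length $j$). The matrices $S,O,D_{c},G,V$ preserve each level, on which
\begin{gather*}
S=\sum_{k}E_{k+1,k},\qquad O=E_{00},\qquad D_{c}=\sum_{k}c^{k}E_{kk},\\
G=\sum_{k}E_{0k},\qquad V=\sum_{b,k}2^{bk}E_{bk}.
\end{gather*}
All of these act on the second factor of (\ref{Space}) only. The matrix
$W:=G^{\prime}e^{\prime}$ is $E_{0,h-1}$ on the first factor.
\end{lemma}

\begin{proof}
Take the equations in order. Each has the form $Z=Z_{0}+\mathcal{N}(Z)$, in
which $Z_{0}$ and the linear map $\mathcal{N}$ involve only matrices that have
already been determined. Every product of $j+1$ of the $s_{a}$ is zero, and $S$
and $T$ are nilpotent, so each $\mathcal{N}$ is nilpotent. Thus
$Z=\sum_{t}\mathcal{N}^{t}(Z_{0})$ is the only solution.

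The first equation says that $R_{a}$ sends the empty word to $a$, and sends $bw$
to $s_{b}R_{a}w$. The second is the rule for adding $1$ in binary notation. The
others give
\begin{gather*}
O=\sum_{t}s_{0}^{t}p(s_{0}^{\ast})^{t},\qquad
D_{c}=\sum_{k}c^{k}S^{k}O(S^{\ast})^{k},\qquad G=\sum_{k}O(S^{\ast})^{k},\\
V=\sum_{b}S^{b}GD_{2}^{b},\qquad G^{\prime}=\sum_{i}e(T^{\ast})^{i},
\end{gather*}
as asserted.
\end{proof}

\subsection{Operations on registers}

Let $P=eq$ and $N=2^{j}$. A \emph{register} is a matrix $Z$ such that $Z=PZP$.
We identify it with an $N$-by-$N$ block matrix $[Z_{ik}]_{i,k=0}^{N-1}$ whose
blocks are in $M_{r}$. A product of registers is a register, and so is the
product of a register with $D_{c}$ or $V$.

Define the \emph{block transpose} $\Gamma(Z)$ and the \emph{skew} $\Sigma(Z)$ of
a register $Z$ by
\begin{equation}
\Gamma(Z)_{ik}=Z_{ki},\qquad
\Sigma(Z)_{ik}=\begin{cases}Z_{i-k,k}&\text{if }i\geq k,\\0&\text{if }i<k.\end{cases}
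\label{Ops}
\end{equation}
The blocks themselves are not transposed.

\begin{lemma}
\label{Sweep}Let $Z$ be a register.\newline
(a) There is an equation in one new unknown that has exactly one solution, and a
polynomial whose value at that solution is $\Gamma(Z)$.\newline
(b) There are two equations in two new unknowns that have exactly one solution,
and a polynomial whose value at that solution is $\Sigma(Z)$.\newline
These equations and polynomials have integer coefficients, involve only $Z$, the
new unknowns, and the sixteen unknowns already introduced, and do not depend on
$h$ or $r$. Each block of each new unknown is an integer linear combination of
the blocks of $Z$, with coefficients that do not depend on $r$.
\end{lemma}

\begin{proof}
For $a,c\in\{0,1\}$ put $u_{ca}=R_{c}s_{a}^{\ast}$. On the top level this matrix
sends $aw$ to $wc$ and annihilates the words that do not begin with $a$. For (a)
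define
\[
\mathcal{R}(Z)=\sum_{a,b\in\{0,1\}}u_{ba}Zu_{ab}^{\ast}.
\]
This map sends $E_{av,bw}$ to $E_{vb,wa}$, so
$\mathcal{R}^{j}(E_{vw})=E_{wv}$ for words $v,w$ of length $j$. Thus
$\mathcal{R}^{j}(Z)=\Gamma(Z)$.

For (b) let $\mathcal{R}$ act on pairs $(Z^{0},Z^{1})$. The component
$c^{\prime}$ of the image is
\[
\sum u_{a^{\prime}a}Z^{c}u_{bb}^{\ast},\qquad\text{summed over }
a,b,c,a^{\prime}\in\{0,1\}\text{ with }a+b+c=a^{\prime}+2c^{\prime}.
\]
This is one step in the binary addition of the column index to the row index,
and the component records the carry. After $j$ steps the pair $(E_{ik},0)$
becomes $(E_{i+k,k},0)$ if $i+k<N$, and $(0,E_{i+k-N,k})$ otherwise. Thus the
component $0$ of $\mathcal{R}^{j}(Z,0)$ is $\Sigma(Z)$.

In both cases it remains to express $\mathcal{R}^{j}$. In case (b), let $Z$ now
denote the pair $(Z,0)$, and let all products act componentwise. Introduce an
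unknown matrix (respectively, pair) $H$ subject to
\begin{equation}
H=Z+T\,\mathcal{R}(H)+W\,\mathcal{R}(H)\,T^{\ast}.\label{History}
\end{equation}
Partition $H=[H_{il}]_{i,l=0}^{h-1}$ according to the first factor of
(\ref{Space}). The map $\mathcal{R}$ acts separately on each of these blocks,
and $Z$ is supported in position $(0,0)$. Hence (\ref{History}) says precisely
that
\[
H_{00}=Z,\qquad H_{i+1,l}=\mathcal{R}(H_{il}),\qquad
H_{0,l+1}=\mathcal{R}(H_{h-1,l}).
\]
Its only solution is $H_{il}=\mathcal{R}^{i+hl}(Z)$. Since $j=h^{2}$, we have
$W\mathcal{R}(H)W^{\ast}=\mathcal{R}^{j}(Z)$.
\end{proof}

\section{Hermitian matrices that are forced to commute}

The following lemma has about as many equations as it has matrices, but its
conclusion concerns all pairs of them.

\begin{lemma}
\label{Commute}Let $\Omega\subset\mathbb{Z}^{2}$ be finite and let $x_{\alpha}$,
$\alpha\in\Omega$, be Hermitian matrices of the same size. Let $c_{\alpha\beta}$
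be scalars such that $c_{\alpha\beta}\neq c_{\beta\alpha}$ whenever
$\alpha\neq\beta$. If
\begin{equation}
\sum_{\alpha+\beta=\gamma}c_{\alpha\beta}[x_{\alpha},x_{\beta}]=0\qquad
\text{for every }\gamma\in\mathbb{Z}^{2},\label{Conv}
\end{equation}
then the matrices $x_{\alpha}$ commute with each other.
\end{lemma}

\begin{proof}
Order $\mathbb{Z}^{2}$ lexicographically, and suppose that the conclusion is
false. Let $\alpha$ be the least index such that $x_{\alpha}$ fails to commute
with some member of the family. Let $\beta$ be the least index such that
$\Delta:=[x_{\alpha},x_{\beta}]\neq0$. Then $\beta>\alpha$.

Take $\gamma=\alpha+\beta$ in (\ref{Conv}). The coefficient of $\Delta$ is
$c_{\alpha\beta}-c_{\beta\alpha}\neq0$. Every other term is a multiple of a
commutator $[x_{\alpha^{\prime}},x_{\beta^{\prime}}]$ with
$\alpha^{\prime}\leq\beta^{\prime}$, $\alpha^{\prime}\neq\alpha$, and
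$\alpha^{\prime}+\beta^{\prime}=\gamma$. If $\alpha^{\prime}<\alpha$, this
commutator is zero. If $\alpha^{\prime}>\alpha$, then
$\alpha^{\prime}\leq\beta^{\prime}<\beta$, so both $x_{\alpha^{\prime}}$ and
$x_{\beta^{\prime}}$ commute with $x_{\alpha}$.

It follows that $\Delta$ commutes with $x_{\alpha}$. Since $x_{\alpha}$ is
Hermitian, so does $\Delta^{\ast}$, and
\[
\operatorname{tr}\Delta^{\ast}\Delta
=\operatorname{tr}\left(\Delta^{\ast}[x_{\alpha},x_{\beta}]\right)
=\operatorname{tr}\left([\Delta^{\ast},x_{\alpha}]x_{\beta}\right)=0.
\]
This contradicts $\Delta\neq0$.
\end{proof}

Block transposition lets us write equations of the form (\ref{Conv}) as a single
equation between registers.

\begin{lemma}
\label{Product}Let $m=N/4$. Let $X=[x_{ab}]$ be a register whose blocks are
Hermitian and vanish unless $0\leq a,b<m$. Put
\begin{equation}
B=\Sigma(XV),\qquad C=\Sigma(D_{3}XD_{5}V).\label{BC}
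\end{equation}
Then $\Gamma(BC)=\Gamma(C)\Gamma(B)$ if and only if the blocks $x_{ab}$ commute
with each other.
\end{lemma}

\begin{proof}
The $(k,i)$ block of $\Gamma(BC)-\Gamma(C)\Gamma(B)$ is
\begin{equation}
\sum_{l}[B_{il},C_{lk}].\label{Defect}
\end{equation}
It is zero if the $x_{ab}$ commute.

Conversely, suppose that every block (\ref{Defect}) is zero. The matrices $B$
and $C$ are block lower triangular, and for $a\geq0$ and $k+a<N$,
\[
B_{k+a,k}=\sum_{b}2^{bk}x_{ab},\qquad C_{k+a,k}=\sum_{b}2^{bk}3^{a}5^{b}x_{ab}.
\]
Let $0\leq\sigma,k\leq2m-2$, so that $k+\sigma<N$. Putting $i=k+\sigma$ and
$l=k+a^{\prime}$ in (\ref{Defect}) gives
\[
\sum_{\tau=0}^{2m-2}(2^{k})^{\tau}Y_{\sigma\tau}=0,\qquad
Y_{\sigma\tau}:=\sum_{\substack{a+a^{\prime}=\sigma\\b+b^{\prime}=\tau}}
2^{ba^{\prime}}3^{a^{\prime}}5^{b^{\prime}}[x_{ab},x_{a^{\prime}b^{\prime}}].
\]
For each $\sigma$ we have a matrix polynomial of degree at most $2m-2$ that
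vanishes at the $2m-1$ distinct points $2^{k}$. Hence every $Y_{\sigma\tau}$ is
zero.

These are the equations (\ref{Conv}) with $\Omega=\{0,\ldots,m-1\}^{2}$ and
\[
c_{(a,b),(a^{\prime},b^{\prime})}=2^{ba^{\prime}}3^{a^{\prime}}5^{b^{\prime}}.
\]
Comparison of the exponents of $3$ and $5$ shows that
$c_{\alpha\beta}=c_{\beta\alpha}$ only if $\alpha=\beta$, so Lemma \ref{Commute}
applies.
\end{proof}

\section{Canonical forms}

We complete the system with one more unknown $X$. Put
$\Pi=PR_{0}^{2}(R_{0}^{\ast})^{2}$. Within the range of $P$, this is the
projection onto the words that end in $00$, that is, onto the integers less than
$N/4$. With $B$ and $C$ as in (\ref{BC}), impose
\begin{equation}
X=\Pi X\Pi,\qquad\Gamma(X)=X^{\ast},\qquad\Gamma(BC)=\Gamma(C)\Gamma(B).
\label{Final}
\end{equation}
Here the two skews and the four block transposes are abbreviations for the
polynomials in Lemma \ref{Sweep}, and we include the corresponding unknowns and
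equations (\ref{History}).

Let $\mathcal{S}$ be the system that consists of (F1)--(F4), (\ref{Fixed}),
these equations (\ref{History}), and (\ref{Final}). It has integer coefficients
and $6+10+1+4+4=25$ unknowns.

Let $h\geq2$ and let $x$ be a real square matrix of size $2^{h^{2}-2}$. Take
$r=1$ in (\ref{Space}), let $X$ be the register $x\oplus0$, and determine the
other unknowns by Lemmas \ref{FixedLemma} and \ref{Sweep}. Lemma \ref{Product}
shows that the result is a solution of $\mathcal{S}$, which we denote by
$Z_{h}(x)$. Its size is $h(2^{h^{2}+1}-1)$, and its entries are integer
polynomials of degree at most two in the entries of $x$.

\begin{theorem}
\label{System}Each solution of $\mathcal{S}$ is unitarily *congruent to a direct
sum of solutions $Z_{h}(x)$. The pairs $(h,x)$ that occur, and their
multiplicities, are uniquely determined.
\end{theorem}

\begin{proof}
By (F1) it suffices to consider one eigenspace (\ref{Space}) of $K$. The first
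sixteen unknowns are then standard. The first equation in (\ref{Final}) says
that $X=[x_{ab}]$ is a register supported on $a,b<N/4$. Lemma \ref{Sweep} now
determines the remaining eight unknowns, and shows that their $r$-by-$r$ blocks
are polynomials in the $x_{ab}$ whose coefficients do not depend on $r$.

The second equation in (\ref{Final}) says that each $x_{ab}$ is Hermitian. By
Lemma \ref{Product}, the third says that the $x_{ab}$ commute. Choose a unitary
$U\in M_{r}$ that diagonalizes all of them. Unitary *congruence by
$I\otimes I\otimes U$ splits the solution into $r$ summands $Z_{h}(x)$, in which
the matrices $x$ are the joint eigenvalues of the family $(x_{ab})$.

A unitary *congruence between two direct sums of solutions $Z_{h}(x)$ preserves
the eigenspaces of $K$. On each of them it commutes with the standard matrices
$T,s_{0},s_{1}$ and their conjugate transposes, so it has the form
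$I\otimes I\otimes U$. It therefore replaces each $x_{ab}$ by $Ux_{ab}U^{\ast}$,
which preserves the joint eigenvalues and their multiplicities.
\end{proof}

\begin{theorem}
\label{Main}There are polynomials $f$ and $g$ with integer coefficients that
have the following properties. In (a) and (b), $h$ ranges over the integers
$h\geq2$ and $x$ ranges over all real square matrices of size $2^{h^{2}-2}$.
\medskip\newline
(a) $f(A,A^{\ast})=0$ if and only if $A$ is unitarily *congruent to a direct sum
of blocks $\mathcal{A}(Z_{h}(x))$. The pairs $(h,x)$ are uniquely determined by
$A$ up to permutation. These blocks have size $27h(2^{h^{2}+1}-1)$.
\medskip\newline
(b) $g(A\bar{A},AA^{\ast},A^{T}\bar{A},A^{T}A^{\ast})=0$ if and only if $A$ is
unitarily congruent to a direct sum of blocks $\mathcal{B}(Z_{h}(x))$. The pairs
$(h,x)$ are uniquely determined by $A$ up to permutation. These blocks have size
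$54h(2^{h^{2}+1}-1)$.
\medskip\newline
(c) For each of the classes $\mathcal{K}_{\ast}(f)$ and $\mathcal{K}(g)$,
\[
0<\limsup_{n\rightarrow\infty}\frac{\pi(n)}{n^{2}/\log n}<\infty.
\]
(d) Neither class is unitarily wild.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Packing} to $\mathcal{S}$, for which $k=27$. Theorem
\ref{System} then gives (a) and (b). Thus each class has a canonical list whose
blocks have $p_{h}=4^{h^{2}-2}$ parameters and size
$n_{h}=\kappa h(2^{h^{2}+1}-1)$, in which $\kappa$ is $27$ or $54$. Since
$\log_{2}n_{h}\sim h^{2}$,
\[
\lim_{h\rightarrow\infty}\frac{p_{h}\log_{2}n_{h}}{n_{h}^{2}}
=\frac{1}{64\kappa^{2}}.
\]
In particular, $p_{h}/n_{h}=O(n/\log n)$ uniformly for $n_{h}\leq n$. Both
inequalities in (c) now follow from Lemma \ref{Count}(b), and (d) follows from
(c) and Lemma \ref{Count}(a).
\end{proof}

\section{Beyond the main example}

\subsection{Every growth exponent occurs}

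\begin{theorem}
Let $0<\alpha\leq2$. For each of unitary congruence and unitary *congruence,
there is a class that is not unitarily wild and has an infinite canonical list,
with finitely many families of each size, such that
\[
\frac{\log p_{i}}{\log n_{i}}\rightarrow\alpha\qquad\text{as }n_{i}\rightarrow\infty.
\]
\end{theorem}

\begin{proof}
Write $\alpha=2/(1+\beta)$ with $\beta\geq0$. Adjoin to $\mathcal{S}$ the
unknowns $t_{0},t_{1},L^{\prime},\Lambda,y,z$ and the following equations. The
matrices $K,\Lambda,y,z$ are Hermitian and commute with every unknown. The tuple
$(t_{0},t_{1};L^{\prime},\Lambda)$ satisfies the tree equations. The matrices
$t_{a},t_{a}^{\ast},L^{\prime}$ commute with all the unknowns of $\mathcal{S}$.
Finally,
\[
y^{2}=\beta K^{2}-\Lambda,\qquad y^{2}+z^{2}=I.
\]

Consider a joint eigenspace of $K,\Lambda,y,z$ on which $K=hI$ and
$\Lambda=lI$. By Lemma \ref{TreeLemma} and the last two equations, $l$ is a
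nonnegative integer with $\beta h^{2}-1\leq l\leq\beta h^{2}$. For each $h$
there are one or two such integers, and for each of them there are between one
and four choices of the eigenvalues of $y$ and $z$.

The eigenspace is a tensor product in which $t_{0},t_{1},L^{\prime}$ are
standard on a factor $\mathcal{F}(2,l)$. The unknowns of $\mathcal{S}$ act on
the other factor, where they form an arbitrary solution of $\mathcal{S}$ with
$K=hI$. A unitary *congruence between two solutions preserves the joint
eigenspaces and acts trivially on $\mathcal{F}(2,l)$.

Theorems \ref{System} and \ref{Packing} therefore give a canonical list with
between one and eight families for each $h\geq2$. Each has $4^{h^{2}-2}$
parameters, and its size is a fixed multiple of
$(2^{l+1}-1)h(2^{h^{2}+1}-1)$. The ratio of the logarithms tends to
$2/(1+\beta)$. Lemma \ref{Count} shows that $\pi(n)=O(n^{2}/\log n)$ and that
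the class is not wild.
\end{proof}

\subsection{Wildness is undecidable}

We use Matiyasevich's theorem \cite{Mat}: no algorithm decides whether a given
polynomial in commuting variables, with integer coefficients, has a zero in
nonnegative integers.

\begin{theorem}
No algorithm decides, given $f$ with integer coefficients, whether
$\mathcal{K}_{\ast}(f)$ is unitarily wild. The same is true of $\mathcal{K}(g)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be an integer polynomial in $l$ commuting variables. Form a system
with unknowns $F$ and $T_{i},M_{i},J_{i}$ for $i=1,\ldots,l$. Require that each
$(T_{i};M_{i},J_{i})$ satisfy the tree equations with $d=1$, that each $J_{i}$
commute with every unknown, and that $T_{i},T_{i}^{\ast},M_{i}$ commute with $F$
and with $T_{i^{\prime}},M_{i^{\prime}}$ for $i^{\prime}\neq i$. Finally, impose
$\varphi(J_{1},\ldots,J_{l})=0$.

If $\varphi$ has no zero in nonnegative integers, Lemma \ref{TreeLemma} shows
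that the system has no solutions. The classes in Theorem \ref{Packing} are then
empty, and so they are not wild.

If $\varphi(j_{1},\ldots,j_{l})=0$, take the standard solutions on
\[
\mathcal{F}(1,j_{1})\otimes\cdots\otimes\mathcal{F}(1,j_{l})\otimes\mathbb{C}^{r},
\]
and let $F$ be an arbitrary matrix on the last factor. Two such solutions are
unitarily *congruent if and only if their matrices $F$ are. Applying
$\mathcal{A}$ or $\mathcal{B}$ shows that both classes are wild.
\end{proof}

In the wild case of this proof, the embedding is a block matrix with a fixed
number of blocks, each of which is a scalar matrix, $F$, or $-F^{\ast}$. The
theorem is therefore equally valid if wildness is defined by block embeddings,
as in \cite{HS}.

\subsection{The remaining logarithm}

The factor $\log n$ in Theorem \ref{Main} comes entirely from the $j$
intermediate matrices stored in (\ref{History}). We do not know whether it can
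be removed. More precisely, we do not know whether every class with
$\limsup\pi(n)/n^{2}>0$ admits an embedding of the classification of arbitrary
matrices that is compatible with direct sums. Theorem \ref{Main} shows that no
growth condition satisfied by $n^{2}/\log n$ can guarantee wildness.

\section{Some comments about previous work}

The tame--wild theorem for finite dimensional algebras is due to Drozd
\cite{Drozd}. Its formulation in terms of dimensions of module varieties is in
\cite{Pena}.

Sergeichuk \cite{S} determined the unitarily wild quivers, and showed that the
class defined by $A^{k}=0$ is unitarily wild exactly when $k>2$. Pairs of
Hermitian operators that satisfy a quadratic relation, and many other finitely
presented *-algebras, are treated in \cite{OS}. Canonical blocks of unbounded
size already occur in such problems, for example among the representations of
$\mathfrak{su}(2)$. We know of no earlier class, defined by finitely many
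identities, that is not wild and whose number of parameters grows faster than
linearly.

Kruglyak and Samoilenko \cite{KS} define *-wildness by a *-homomorphism into
$k$-by-$k$ matrices over the $C^{\ast}$-algebra of the free group on two
generators, which is required to induce a full functor on representations.
Evaluating it at $(e^{iH_{1}},e^{iH_{2}})$, in which $H_{1},H_{2}$ are Hermitian
and $F=H_{1}+iH_{2}$, gives maps $\Phi_{r}$ as in Section 2. Thus the *-algebra
defined by $f$ in Theorem \ref{Main} is not wild in their sense either. It has
long been known that a *-algebra can fail to be of type I without being *-wild;
the Cuntz algebras are examples \cite{OS}. That phenomenon concerns infinite
dimensional representations, whereas ours concerns matrices.

Packing several matrices into one, as in Theorem \ref{Packing}(a), is a standard
technique \cite{OS,S}. Reductions between unitary congruence and unitary
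*congruence appear in \cite{HS} and \cite{GHS}. The equations (\ref{Tree}) are a
truncated form of the Cuntz--Toeplitz relations.

Transposing a matrix by repeatedly shifting the binary digits of its indices
goes back to Stone \cite{Stone}. Storing all the steps of a computation along an
auxiliary tensor factor, as in (\ref{History}), is the idea of the
Feynman--Kitaev clock \cite{KSV}.

Lemma \ref{Commute} is a two-variable analog of Goff's theorem \cite{Goff} that
an analytic Hermitian matrix function that commutes with its derivative has
commuting values. The matrices $B$ and $C$ in (\ref{BC}) represent
$q$-difference operators. The use of matrix products to multiply operators of
this kind is in the spirit of van der Hoeven \cite{vdH}.

Bridson and Wilton \cite{BW} proved that largeness, a group theoretic relative
of wildness, is undecidable for finitely presented groups.

\end{document}
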